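\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sph}{\mathbb{S}^3}

\title{A systolic inequality for dynamically convex contact forms\\ in dimension three, away from one resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open question whether the systolic ratio is bounded on dynamically convex contact forms on the three-sphere. We prove that the Gutt--Hutchings capacities of every such form satisfy $|c_k/(2k+1)-c_l/(2l+1)|\leq\sqrt{\vol}$ for all $k$ and $l$. This bounds the systolic ratio by an explicit function of $c_2/c_1$, which is finite except at $5/3$. No symmetry, integrability or nondegeneracy is assumed.
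\end{abstract}

\section{Introduction}

\subsection{Systolic inequalities and dynamical convexity}

Let $\alpha$ be a tight contact form on $\Sph$, with Reeb vector field $R$. We write $\sys(\alpha)$ for the smallest period of a closed orbit of $R$, and $\vol(\alpha)=\int\alpha\wedge\dd\alpha$. The \textbf{systolic ratio} $\sys(\alpha)^2/\vol(\alpha)$ can be arbitrarily large \cite{ABHS1}, and a basic problem is to find geometric hypotheses which keep it bounded.

Symmetry is one such hypothesis. Vialaret \cite{Via} proved a systolic inequality for forms invariant under a circle action on a Seifert bundle with non-zero Euler number. Integrability alone does not suffice \cite{GHS}.

Convexity is another. The ratio is bounded on boundaries of convex bodies \cite{Vit,AMO}, although the sharp bound conjectured by Viterbo is false \cite{HKO}. These proofs use convex geometry, and convexity is not a symplectic notion. Its intrinsic substitute is due to Hofer, Wysocki and Zehnder \cite{HWZ}: a form is \textbf{dynamically convex} if all its closed Reeb orbits have Conley--Zehnder index at least three. This class is strictly larger than the convex one, even up to symplectomorphism \cite{CE}. Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS2} constructed dynamically convex forms with systolic ratio arbitrarily close to $2$. Whether the ratio is bounded on this class is an open question, see \cite{ABHS2,HLOQS}.

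\subsection{Capacities and the main result}

A tight form $\alpha$ on $\Sph$ is induced by a star-shaped domain in $\mathbb{R}^4$. Let $c_1(\alpha)\leq c_2(\alpha)\leq\cdots$ be the \textbf{Gutt--Hutchings capacities} of this domain \cite{GH}. If $\alpha$ is nondegenerate, $c_k(\alpha)$ is the period of a closed orbit of index $2k+1$. In all cases, $\sys(\alpha)\leq c_1(\alpha)$.

\begin{thm}\label{thm:main}
For every dynamically convex contact form $\alpha$ on $\Sph$ and all $k,l\geq1$,
\[
\left|\frac{c_k(\alpha)}{2k+1}-\frac{c_l(\alpha)}{2l+1}\right|\leq\sqrt{\vol(\alpha)}.
\]
\end{thm}

Taking $l=1$ gives a systolic inequality.

\begin{coro}\label{coro:main}
Let $\alpha$ be dynamically convex, and set $\Delta(\alpha)=\sup_k\left|\frac{3c_k(\alpha)}{(2k+1)c_1(\alpha)}-1\right|$. Then
\[
\Delta(\alpha)^2\sys(\alpha)^2\leq9\vol(\alpha).
\]
In particular, if $|c_2(\alpha)/c_1(\alpha)-5/3|\geq\epsilon>0$, then $\sys(\alpha)^2\leq25\,\epsilon^{-2}\vol(\alpha)$.
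\end{coro}

\begin{remark}
\hspace{0.01cm}
\begin{itemize}
\item Corollary \ref{coro:main} falls short of a complete answer to the question above, and leaves exactly one case open. Along any sequence of dynamically convex forms whose systolic ratio tends to infinity, $c_1:c_2:c_3:\cdots$ must converge to $3:5:7:\cdots$. We do not know whether such a sequence exists.
\item The hypothesis in the last statement can be checked without computing capacities. It holds if $\alpha$ is nondegenerate and no closed orbits of indices $5$ and $3$ have periods whose ratio is within $\epsilon$ of $5/3$.
\item We have not tried to optimize the constants.
\end{itemize}
\end{remark}

\subsection{A sketch of proof}

We first replace the Liouville measure by a finite sum $\mu$ of closed orbits with positive weights. Periods become linking numbers with $\mu$, and the volume becomes the self-linking of $\mu$. Such a weighted link has capacities, defined in Section \ref{sec:links}, which depend only on its isotopy class and on framings. The approximation is carried out in Section \ref{sec:approx}. It uses no genericity assumption, since a perturbation could destroy dynamical convexity.

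Hryniewicz and Salom\~ao \cite{HS} recently proved that every link of closed orbits of a dynamically convex form is fibered. We can therefore replace the flow by the Nielsen--Thurston representative of the monodromy. In Section \ref{sec:models} we show that this model is again dynamically convex.

In Section \ref{sec:operations} we simplify $\mu$ by two operations, neither of which increases its self-linking. The first collapses satellite solid tori onto their cores, and leaves a Seifert link or a hyperbolic link. For Seifert links the inequality is elementary. The second applies to hyperbolic links. It subtracts from $\mu$ the Euler class of the invariant line field of the pseudo-Anosov flow, which moves weight from the one-pronged orbits to the singular ones. Each regular orbit then loses action at a rate equal to its Conley--Zehnder index. So $c_k$ decreases at rate $2k+1$, and this is the origin of the resonance. Other orbits have other rates. We deal with them by using two extreme framings, for which all errors have the favorable sign. The process stops after finitely many steps.

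This iteration is suggested by the classical method of successive adjunction for plane curves. The use of Floer homology for Nielsen--Thurston representatives follows Seidel \cite{Sei} and Cotton-Clay \cite{CC}. The first variation of spectral invariants is used as in Irie \cite{Iri}. Lemma \ref{lemma:weyl} is close in spirit to the action--linking inequalities of \cite{Hut,BHS}.

\section{Weighted links and their capacities}\label{sec:links}

\subsection{Orbits of dynamically convex forms}

An \textbf{orbit} is a simple closed orbit, whereas a closed orbit may be multiply covered. We write $T(x)$ for the period of $x$, and $\rot(x)$ for its rotation number, counted in turns, in a global trivialization of the normal bundle of the flow. The index of a nondegenerate closed orbit differs from $2\rot$ by less than one, and equals $2\rot$ in the hyperbolic case. Dynamical convexity means that $\rot(x)>1$ for every orbit $x$.

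Let $\slk(x)$ be the self-linking number of $x$. Its rotation number in the Seifert framing is $\theta(x)=\rot(x)+\slk(x)$. We set $\lk(x,x)=\theta(x)$, and extend $T$ linearly and $\lk$ bilinearly to sums of orbits.

\begin{thm}[Theorems 1.2 and 1.3 in \cite{HS}]\label{thm:HS}
For a dynamically convex form on $\Sph$, possibly degenerate, any two distinct orbits link positively. Each orbit $x$ satisfies $\slk(x)=2g(x)-1$, where $g$ is the genus, and binds an open book whose pages are $\partial$-strong positive global surfaces of section.
\end{thm}

We use the last statement in the following form. On the manifold obtained by blowing up $x$ to a boundary torus, there is a closed one-form with periods $\lk(\cdot,x)$ which is positive on the extended Reeb vector field.

\subsection{Spectral invariants}

Besides $c_k$, we use the spectral invariants $e_k$ of embedded contact homology. Both are invariant under diffeomorphisms, homogeneous of degree one, and monotone in the conformal factor. Hence they extend to continuous conformal factors. For a nondegenerate form, $e_k$ is a sum of periods, and $c_k$ is the period of a closed orbit of index $2k+1$ \cite{GH}. The Weyl law of \cite{CGHR} states that $e_k(\alpha)^2/2k\to\vol(\alpha)$.

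\begin{lemma}\label{lemma:variation}
Let $c$ be $c_k$ or $e_k$, and let $(\alpha_s)$ be a smooth path of contact forms with Reeb vector fields $R_s$.
\begin{enumerate}[label=(\alph*)]
\item The derivative of $\log c(\alpha_s)$ lies, almost everywhere, between the minimum and the maximum of $\dot\alpha_s(R_s)$.
\item Suppose that $\int_y\dot\alpha_s>b\int_y\alpha_s$ for all $s$ and all closed orbits $y$ of $\alpha_s$ of period at most $c(\alpha_s)$. Then $\log c(\alpha_s)-bs$ is non-decreasing. The same holds with the inequalities reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
The conformal factor in Gray's theorem has logarithmic derivative $\dot\alpha_s(R_s)$, which gives (a). The hypothesis of (b) is open in the path, by compactness of the set of closed orbits of bounded period. So we may assume that $\alpha_s$ is nondegenerate for almost every $s$. If $c(\alpha_s)$ is differentiable at such an $s$, its derivative is that of one of finitely many sums of periods. The period of $y$ has derivative $\int_y\dot\alpha_s$, and (b) follows.
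\end{proof}

\subsection{Braided solid tori}

On a solid torus $V\subset\Sph$ we use coordinates $(t,r,\phi)$ with $t,\phi\in\mathbb{R}/\mathbb{Z}$. Here $(r,\phi)$ are polar coordinates on the meridian disks, and the $t$-circles are Seifert longitudes. A curve has class $(w,\ell)$ if it winds $w$ times in $t$ and $\ell$ times in $\phi$. Its \textbf{slope} is $\ell/w$.

A \textbf{Lutz form} is a form $u(r)\dd\phi+v(r)\dd t$ with $u'v-uv'>0$. Its Reeb flow is linear on each torus $\{r=\text{const}\}$, with slope $-v'/u'$. We say that $V$ is \textbf{braided} for $\alpha$ if $\dd t\wedge\dd\alpha>0$ on $V$ and $\alpha$ is a Lutz form near $\partial V$. The global trivialization then induces a framing of the core, whose linking number with the core we denote by $\sigma$.

A closed orbit of class $(w,\ell)$ of a Lutz form has rotation number $\ell-w\sigma$. Where the slope has non-zero derivative, a torus of closed orbits splits under perturbation into two closed orbits. One has index $2\rot$. The other has index
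\begin{equation}\label{eq:morsebott}
\begin{cases}2\rot-1&\text{if the slope increases towards the core,}\\ 2\rot+1&\text{if the slope decreases towards the core.}\end{cases}
\end{equation}

Let $V$ be braided, with $(u,v)=(m,a)$ on $\partial V$. For $\vartheta>-a/m$, let $\alpha^\vartheta$ be obtained by replacing $\alpha$ on $V$ by the Lutz form whose curve $(u,v)$ is the segment from $(0,a+\vartheta m)$ to $(m,a)$. It has a corner along $\partial V$, and its capacities are defined by continuity.

\begin{lemma}\label{lemma:filling}
We have $c_k(\alpha)\leq c_k(\alpha^{\sigma+k+2})$. If $a+\sigma m>0$, we also have $c_k(\alpha)\geq c_k(\alpha^{\sigma})$.
\end{lemma}

\begin{proof}
Rounding the corner of $\alpha^\vartheta$ creates closed orbits with periods close to $wa+\ell m$. Closed orbits over the segment have rotation number $w(\vartheta-\sigma)$. If $\vartheta\geq\sigma+k+2$ or $\vartheta\leq\sigma$, the latter cannot give rise to index $2k+1$. Then $c_k(\alpha^\vartheta)$ is either a period of $\alpha$ or a number $wa+\ell m$, so it lies in a null set independent of $\vartheta$. Thus $c_k(\alpha^\vartheta)$ is constant on each of these two intervals. It remains to compare $\alpha$ with $\alpha^\vartheta$ for extreme values of $\vartheta$.

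Let $\alpha'$ agree with $\alpha$ outside $V$ and on a collar of $\partial V$, and be a Lutz form with $u'>0$ on $V$. Let $f(r)$ decrease from $1$ to $0$ inside that collar. The forms $\alpha+Nf\,\dd t$ are contact for all $N\geq0$, and their capacities increase with $N$ by Lemma \ref{lemma:variation}(a). The same holds for $\alpha'$. For large $N$, the segment from $\alpha+Nf\,\dd t$ to $\alpha'+Nf\,\dd t$ consists of contact forms, and $\dot\alpha_s(R_s)=O(1/N)$ along it. Finally, the curve of $\alpha'+Nf\,\dd t$ lies below that of $\alpha^\vartheta$ for large $\vartheta$. This proves the upper bound.

The same path is constant near $\partial V$. By Gray's theorem we may therefore assume $\alpha=F\alpha'$, with $F=1$ near $\partial V$. After reparametrizing $r$, we have $\alpha^\vartheta=F_\vartheta\alpha'$. As $\vartheta$ decreases to $-a/m$, the function $F_\vartheta$ is eventually at most $1$, and tends to zero locally uniformly in the interior of $V$. So $F_\vartheta\leq F$ eventually, which proves the lower bound.
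\end{proof}

\subsection{Capacities of a weighted link}

A \textbf{weighted link} is a non-empty finite sum $\mu=\sum m_x x$ of orbits of some dynamically convex form, with positive rational weights. We set
\[
a_x=\sum_{x'\neq x}m_{x'}\lk(x,x'),\qquad q(\mu)=\sum_x m_xa_x+\sum_x m_x^2\max(\slk(x),0).
\]
By Theorem \ref{thm:HS}, $q(\mu)$ depends only on the isotopy class and the weights, and $0\leq q(\mu)\leq\lk(\mu,\mu)$. We call $\mu$ \textbf{balanced} if $m_x\leq a_x$ for every unknotted component, and \textbf{strictly balanced} if these inequalities are strict.

A \textbf{framing} is a family of real numbers $\vartheta_x$ with $a_x+\vartheta_xm_x>0$. Fix once and for all a function $\chi$ on $[0,1]$ which increases from $0$ to $1$, is constant near both ends, and has $\chi'>0$ where $0<\chi<1$. A \textbf{profile form} for $(\mu,\vartheta)$ is a one-form $\beta$ with the following properties. Outside tubular neighborhoods of the components it is closed and nowhere zero, with periods $\lk(\cdot,\mu)$. On the neighborhood of $x$ it is
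\[
\beta=(a_x+\vartheta_xm_x)\,\dd t+m_x\chi(r)(\dd\phi-\vartheta_x\dd t).
\]
Profile forms exist by Theorem \ref{thm:HS}, see Lemma \ref{lemma:forms} below. They are unique up to isotopy, because a fibration is determined up to isotopy by its cohomology class.

Let $\lambda$ be a one-form with $\beta\wedge\dd\lambda>0$ wherever $\dd\beta=0$. Since $\beta\wedge\dd\beta\geq c|\dd\beta|$ for some $c>0$, the form $\beta+\epsilon\lambda$ is contact for small $\epsilon$, with volume form comparable to $|\dd\beta|+\epsilon$. We define
\[
c_k(\mu,\vartheta)=\lim_{\epsilon\to0}c_k(\beta+\epsilon\lambda).
\]
By Lemma \ref{lemma:variation}(a), the limit exists and is independent of $\lambda$. Indeed, $\dot\alpha_s(R_s)$ is bounded when $\epsilon$ varies, and is $O(\epsilon)$ when $\lambda$ moves in the convex set of allowed forms. All these contact forms are tight, since they can be deformed to the given dynamically convex form as in Section \ref{sub:inflation}. Finally we set
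\[
c_k^+(\mu)=c_k(\mu,\slk+k+2),\qquad c_k^-(\mu)=c_k(\mu,\slk).
\]
The second number is defined when $\mu$ is strictly balanced.

\section{From contact forms to weighted links}\label{sec:approx}

In this section $\alpha$ is a fixed dynamically convex form.

\subsection{Inflation along orbits}\label{sub:inflation}

\begin{lemma}\label{lemma:forms}
Let $K$ be a link of orbits and let $\eta>0$ be small. For each component $x$ there are coordinates $(t,r,\phi)$ on a punctured neighborhood of $x$, and a closed form $\hat\beta_x$ on $\Sph\setminus x$ with periods $\lk(\cdot,x)$, such that:
\begin{enumerate}[label=(\alph*)]
\item the form $\zeta_x=\dd\phi-\theta(x)\dd t$ satisfies $|\zeta_x(R)|\leq\eta$;
\item $\inf\hat\beta_x(R)>0$;
\item $\hat\beta_x=\dd\phi$ near $x$, and $\hat\beta_x=\lk(x,x')\dd t$ near every other component $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from smooth tubular coordinates, with $t$ proportional to the Reeb time on $x$. Along the linearized flow on the blown-up torus, $\phi-\theta(x)t$ stays within distance one of its initial value. Replace this function by its average over a long time. This defines a new angular coordinate, which satisfies (a) near the torus.

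Near each component, the form given by Theorem \ref{thm:HS} differs from the one prescribed in (c) by $\dd G$, with $G$ bounded. Both forms are positive on $R$, and $R(\log r)$ is bounded. So positivity is preserved when we cut off $G$ by a slowly varying function of $\log r$.
\end{proof}

For small $\delta$, let $\beta_x$ be equal to $\theta(x)\dd t+\chi(r/\delta)\zeta_x$ on the tube $\{r\leq\delta\}$ around $x$, and to $\hat\beta_x$ elsewhere. Then $\sum m_x\beta_x$ is a profile form for the framing $\theta$. For $b>0$ and $m_x\geq0$, the form
\begin{equation}\label{eq:inflated}
b\alpha+\sum m_x\beta_x
\end{equation}
is contact. Its Reeb vector field is proportional to $R+gZ$, where $Z=\partial_t+\theta(x)\partial_\phi$ and $g\geq0$ is supported in the tubes.

Since $Z$ preserves $r$ and $\zeta_x(Z)=0$, the closed orbits $y$ of \eqref{eq:inflated} of bounded period are easy to describe when $\delta$ is small. Either $y$ is a closed orbit of $R$ which avoids the tubes, or it stays close to a component $x$. In the second case, if $y$ winds $j$ times along $x$,
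\begin{equation}\label{eq:tubeorbits}
\int_y\alpha=j\big(T(x)+O(\eta)\big),\qquad\int_y\beta_{x'}=j\big(\lk(x,x')+O(\eta)\big)\quad\text{for all }x'.
\end{equation}

For fixed positive weights, $g$ is comparable to $\chi'/\delta^2$, so that $|\partial_\delta\beta_x(R+gZ)|\leq C\delta g$. By Lemma \ref{lemma:variation}(a), the invariants of \eqref{eq:inflated} satisfy
\begin{equation}\label{eq:delta}
|\partial_\delta\log e_k|\leq C\delta,\qquad\text{with $C$ independent of $k$.}
\end{equation}

\subsection{Approximation of the Liouville measure}

\begin{lemma}\label{lemma:weyl}
For any orbits $x_1,\dots,x_n$ and any $\epsilon>0$, there is a weighted link $\nu$ of orbits of $\alpha$ such that $|T(\nu)-\vol(\alpha)|<\epsilon$ and $|\lk(\nu,x_i)-T(x_i)|<\epsilon$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise, separation from a closed convex cone gives numbers $b_0,\dots,b_n$ and $\tau>0$ such that
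\[
b_0T(y)+\sum b_i\lk(y,x_i)\geq\tau T(y)\ \text{ for all orbits }y,\qquad b_0\vol(\alpha)+\sum b_iT(x_i)<0.
\]
Here $\tau>0$ is obtained by slightly increasing $b_0$. Consider
\[
\alpha_s=(1+b_0s)\alpha+\sum(m+b_is)\beta_{x_i},\qquad0\leq s\leq s_1=\frac{m}{1+\max|b_i|}.
\]
As $\delta\to0$, the volume of \eqref{eq:inflated} tends to $b^2\vol(\alpha)+2bT(\mu)+\lk(\mu,\mu)$, where $\mu=\sum m_xx$. So if $m$ is small, the ratio $\vol(\alpha_{s_1})/\vol(\alpha_0)$ tends to a limit smaller than one.

Fix $\eta$ small compared with $\tau$. Given $k$, the numbers $e_k(\alpha_s)$ are bounded independently of $\delta$ by \eqref{eq:delta}. If $\delta$ is small enough, depending on $k$, then \eqref{eq:tubeorbits} and Lemma \ref{lemma:variation}(b) give $e_k(\alpha_{s_1})\geq e_k(\alpha_0)$. By \eqref{eq:delta}, it follows that $e_k(\alpha_{s_1})\geq(1-C\delta^2)e_k(\alpha_0)$ for every small $\delta$ and every $k$. This contradicts the Weyl law.
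\end{proof}

\begin{lemma}\label{lemma:linking}
\begin{enumerate}[label=(\alph*)]
\item There are an orbit $\gamma$ and $C>0$ such that $\lk(\gamma,y)\geq T(y)/C$ and $\lk(y,y')\leq CT(y)T(y')$ for all orbits $y,y'$.
\item For every $T_0$, the functions $y\mapsto\lk(y,x)/T(y)$ with $T(x)\leq T_0$ form a totally bounded set in the uniform norm.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{HWZ} there is an unknotted orbit $\gamma$. By Theorem \ref{thm:HS}, the flow blown up along $\gamma$ is a time change of a smooth isotopy of the closed disk. Linking numbers are sums of winding numbers of pairs of points under this isotopy. The angular velocity of a pair is bounded in terms of the $C^1$-norm of the generating vector field. This gives (a).

For (b), let orbits $x_n$ converge to the $j$-fold cover of an orbit $x$. Near $x$, use a complex coordinate $z$ on the meridian disks, and let $z_1(t),\dots,z_j(t)$ be the strands of $x_n$. The difference $\lk(y,x_n)-j\lk(y,x)$ is the integral over $y$ of a closed form which equals
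\[
\frac1{2\pi}\sum_i\big(\dd\arg(z-z_i)-\dd\arg z\big)
\]
near $x$, and tends to zero away from $x$. Fix $N$. Along trajectories which come close enough to $x$, the flow is $C^1$-close to its linearization during $N$ turns. Each of the angles above then advances by $N\theta(x)+O(1)$ turns. So, for large $n$, the integral of the form over any trajectory of duration $NT(x)$ is bounded independently of $N$. When $y$ is $x$ or $x_n$, the same argument applies with a tangent vector in place of the vanishing difference. Hence $|\lk(y,x_n)-j\lk(y,x)|=o(1)T(y)$, uniformly in $y$.
\end{proof}

\begin{prop}\label{prop:approx}
Given $k$ and $l$, there are weighted links $\mu_n$ of orbits of $\alpha$ such that $\limsup\lk(\mu_n,\mu_n)\leq\vol(\alpha)$ and $c_j(\mu_n,\theta)\to c_j(\alpha)$ for $j=k,l$.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$, and let $T_0=3C\max(c_k(\alpha),c_l(\alpha))/\epsilon$, with $C$ as in Lemma \ref{lemma:linking}. By Lemmas \ref{lemma:weyl} and \ref{lemma:linking}(b), we can choose inductively weighted links $\nu_1,\nu_2,\dots$ such that
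\[
T(\nu_i)\leq\vol(\alpha)+\epsilon,\qquad\lk(\nu_i,\nu_{i'})\leq T(\nu_{i'})+\epsilon\quad\text{for }i'<i,
\]
and such that $|\lk(\nu_i,x)-T(x)|\leq\epsilon T(x)$ for all orbits $x$ with $T(x)\leq T_0$. The numbers $\lk(\nu_i,\nu_i)$ are bounded by Lemma \ref{lemma:linking}(a). So for $N$ large and $\epsilon$ rational,
\[
\mu=\epsilon\gamma+\frac1N(\nu_1+\dots+\nu_N)
\]
satisfies $\lk(\mu,\mu)\leq\vol(\alpha)+O(\epsilon)$. Moreover, $\lk(\mu,x)\geq\epsilon T(x)/C$ for all $x$, and $\lk(\mu,x)=(1+O(\epsilon))T(x)$ when $T(x)\leq T_0$.

Consider $\alpha_s=(1-s)\alpha+s\sum m_x\beta_x$ for $0\leq s<1$, with $\eta$ and then $\delta$ small. By \eqref{eq:tubeorbits} and the choice of $T_0$, every closed orbit $y$ of $\alpha_s$ of period at most $2c_j(\alpha)$ satisfies $\int_y\dot\alpha_s=O(\epsilon)\int_y\alpha_s$. Lemma \ref{lemma:variation}(b) gives $c_j(\alpha_s)=(1+O(\epsilon))c_j(\alpha)$ for all $s$. Since $c_j(\alpha_s)\to c_j(\mu,\theta)$ as $s\to1$, the result follows.
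\end{proof}

\section{Nielsen--Thurston models}\label{sec:models}

\subsection{Construction}

Let $\mu$ be a weighted link, with exterior $M$ fibered by the class $\lk(\cdot,\mu)$. A \textbf{tube} is a solid torus with a linear flow of constant slope. A \textbf{twist region} is a copy of $\mathbb{T}^2\times I$ with a linear flow on each torus, whose slope is either constant or has non-zero derivative between two end collars on which it is constant.

The Nielsen--Thurston classification gives a smooth volume-preserving flow $X$ on $M$, transverse to the fibers, which is adapted to the JSJ decomposition. It consists of \textbf{pieces} of two kinds, joined to each other and to $\partial M$ by twist regions.

On a \textbf{Seifert piece} the flow is periodic. A \textbf{hyperbolic piece} carries the suspension of a pseudo-Anosov map, whose interior singular orbits are blown up and filled by tubes. We make this flow smooth by the slowing-down procedure of Katok and Gerber--Katok \cite{Kat,GK}, which has the following properties.
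\begin{itemize}
\item Off the tubes and the boundary, the return map is conjugate to the pseudo-Anosov map. It preserves a cone field around the unstable line field, and its periodic points are hyperbolic. We call the corresponding orbits \textbf{regular}.
\item Near a boundary circle with $n$ prongs, the return map is a periodic rotation composed with the time-one map of a Hamiltonian $G(u)\sin(2\pi n\phi)$. Here $u\geq0$ is an area coordinate, and $G$ is increasing, strictly convex, and flat at $0$.
\end{itemize}
At each component $x$ of $\mu$ we close up the flow by a tube, with an irrational slope close to $\theta(x)$. The resulting flow on $\Sph$ is a \textbf{model} of $\mu$. If the fibers are disks or annuli, the model is a toric flow.

Given a framing $\vartheta$, let $X^\vartheta$ be obtained by inserting in the tube at $x$ a further twist region, followed by a smaller tube of slope $\vartheta_x$. Choose a profile form $\beta$ which is positive on $X^\vartheta$ and has $\dd\beta$ supported in the smaller tubes. Let $\dd\lambda$ be the flux form of $X^\vartheta$. We take $\beta$ and $\lambda$ torus-invariant on tubes and twist regions. The Reeb flow of $\beta+\epsilon\lambda$ is then a time change of $X^\vartheta$, and the period of a closed orbit $y$ is $\int_y\beta+O(\epsilon)$. In particular, $X$ is a Reeb flow up to time change.

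In the tube at $x$, the curve $(u,v)$ of $\beta+\epsilon\lambda$ is $O(\epsilon)$-close to the segment from $(0,a_x+\vartheta_xm_x)$ to $(m_x,a_x)$. So Lemma \ref{lemma:filling} gives, for every framing,
\begin{equation}\label{eq:sandwich}
c_k(\mu,\vartheta)\leq c_k^+(\mu),\qquad\text{and}\qquad c_k(\mu,\vartheta)\geq c_k^-(\mu)\ \text{ if $\mu$ is strictly balanced.}
\end{equation}

\subsection{Models are dynamically convex}

\begin{prop}\label{prop:model}
A model of a weighted link is dynamically convex.
\end{prop}

\begin{proof}
Suppose that $X$ has an orbit with rotation number $\rho\leq1$. It does not lie in a tube of $\mu$, so it gives a fixed point of an iterate of the return map on $M$. We use the description of Nielsen classes in \cite{JG,CC}. The fixed points in the class of this point form a connected set with constant rotation number. This set is a circle in a twist region, or else it has non-zero fixed point index, which is negative if $\rho$ is an integer. Grade Floer homology by the Conley--Zehnder index in the global trivialization. In this Nielsen class it is non-zero, it is supported in $[2\rho-1,2\rho+1]$, and it is non-zero in degree $2\rho$ if $\rho$ is an integer. So it is non-zero in some degree at most $2$.

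Let $\alpha$ be a dynamically convex form having the components of $\mu$ as orbits. Take $\beta=\sum m_x\beta_x$ as in Section \ref{sub:inflation}, with $\theta(x)$ replaced by the nearby slope of the model. Let $f$ be a function which passes from $0$ to $1$ as $r$ increases within the region $\chi'>0$, and equals $1$ outside the tubes. For large $N$, the kernel of $\dd(f\alpha+N\beta)$ defines a flow on the exterior of slightly smaller tubes. This flow is transverse to the fibers and agrees with $R$ outside the $\delta$-tubes. Near the boundary it is linear, with the same slope as $X$.

Both flows preserve exact two-forms. For $X$, this holds because the boundary tori are invariant and generate $H_2(M)$. After normalizing areas, the two return maps are therefore isotopic, relative to the boundary, through exact area-preserving maps. Hence their iterates have isomorphic graded Floer homology in each Nielsen class \cite{Sei,CC}. Passing to the limit from nondegenerate perturbations, the second flow has a closed orbit $y$ in our class with $\rot(y)\leq1$.

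This is not a closed orbit of $R$. So, for small $\delta$, it stays near a component $x$, and has class $(w,\ell)$ with $\ell/w$ close to $\theta(x)$. Our Nielsen class is thus peripheral, and its rotation number in the model is $\rho=\ell-w\slk(x)$. Since $\theta(x)-\slk(x)>1$, this number is larger than one, a contradiction.
\end{proof}

Theorem \ref{thm:HS} therefore applies to models. On tubes and twist regions, the closed forms it provides can be taken linear, since cutting off by functions of $r$ does not affect positivity on the flow.

\begin{lemma}\label{lemma:unknot}
Let $x$ be an unknotted orbit of a model of $\mu$ which is the core of a tube. Let $m\geq0$ be its weight in $\mu$, and let $a=\lk(x,\mu-mx)$. Then, for every framing,
\[
c_k(\mu,\vartheta)\leq k\max(a,m)+\min(a,m).
\]
If $m>0$ and $\vartheta_x\geq0$, then also $c_k(\mu,\vartheta)\leq k(a+\vartheta_xm)$.
\end{lemma}

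\begin{proof}
The tube at $x$ is braided for $\beta+\epsilon\lambda$. So is its complement, by Theorem \ref{thm:HS}. Applying Lemma \ref{lemma:filling} to both gives a concave toric domain whose moment curve has a corner tending to $(m,a)$. By \cite[Theorem 1.14]{GH}, its $k$-th capacity is at most $\max(im+ja)+o(1)$, where the maximum is over positive integers with $i+j=k+1$. Applying Lemma \ref{lemma:filling} only to the complement gives a toric domain contained in a cylinder of area $a+\vartheta_xm+o(1)$. This gives the second bound.
\end{proof}

\section{Two operations on weighted links}\label{sec:operations}

From now on, $k$ and $l$ are fixed. For a strictly balanced weighted link, set
\[
\Phi(\mu)=\frac{c_k^+(\mu)}{2k+1}-\frac{c_l^-(\mu)}{2l+1}.
\]

\subsection{Collapsing satellites}

We call a weighted link \textbf{reduced} if it has a dynamically convex flow consisting of a single piece, with a tube attached to each boundary torus, whose cores are the components of the link.

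\begin{prop}\label{prop:collapse}
Let $\mu$ be strictly balanced, with integer weights. There is a balanced reduced weighted link $\bar\mu$, with integer weights, such that $q(\bar\mu)\leq q(\mu)$ and $c_k^+(\bar\mu)\geq c_k^+(\mu)$. If $\bar\mu$ is strictly balanced, then also $c_l^-(\bar\mu)\leq c_l^-(\mu)$.
\end{prop}

\begin{proof}
The link is neither an unknot nor a Hopf link, so its model has at least one piece. Every JSJ torus bounds a solid torus $V$ on at least one side. Call the value of $\lk(\cdot,\mu)$ on the meridian the \textbf{mass} of $V$. Orient the corresponding edge of the JSJ tree away from $V$. If both sides are solid tori, take $V$ to be one of smaller mass. Let $P$ be a piece at which all edges point inwards. The components $V_j$ of its complement are solid tori, with integer masses $m_j$. Let $\bar\mu$ be the sum of their cores with weights $m_j$. The classes $\lk(\cdot,\mu)$ and $\lk(\cdot,\bar\mu)$ agree on $P$, and $\bar\mu$ is balanced by construction.

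Apply Theorem \ref{thm:HS} to an orbit in the interior of $P$. We obtain a closed form on each $V_j$ which is positive on the flow. So $V_j$ is braided for $X$ and for every $X^\vartheta$, and $m_j>0$.

We claim that the rotation number $\rho_j$ of the return map of $V_j$ along its boundary, measured in the global trivialization, is larger than one. If $\rho_j$ is an integer, this follows from Proposition \ref{prop:model} applied to the boundary orbits. Otherwise, the Floer homology of this area-preserving disk map is non-zero in degree $2\lfloor\rho_j\rfloor+1$, and Proposition \ref{prop:model} forces this degree to be at least $3$.

Replacing the flow in each $V_j$ by a tube with the same boundary slope thus gives a dynamically convex flow. So $\bar\mu$ is a reduced weighted link. The inequalities between capacities follow by applying Lemma \ref{lemma:filling} to $\beta+\epsilon\lambda$ on each $V_j$, and letting $\epsilon\to0$.

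It remains to compare $q(\mu)$ and $q(\bar\mu)$. Terms involving two different solid tori agree. Let $\mu_j$ be the part of $\mu$ in $V_j$, and let $\sigma$ be the self-linking number of the core. As $q(\mu_j)\geq0$, it is enough to prove $q(\mu_j)\geq\sigma m_j^2$.

Consider the flow $X^{\slk}$ on $V_j$. All its invariant measures have non-negative mean rotation. This is clear on Seifert pieces, tubes and twist regions. On a hyperbolic piece it follows from the invariant cone field and the density of periodic measures. Identify $V_j$ with $\mathbb{S}^1\times D$ using the global trivialization. Then every tangent vector turns by at least $-o(N)$ during $N$ returns, uniformly.

The winding of two points under an isotopy of the disk equals the turning of a tangent vector at some point of the segment joining them \cite{Flo}. So all pairs of trajectories have non-negative asymptotic winding. Hence, two distinct orbits $y,y'$ of $X^{\slk}$ which wind $w$ and $w'$ times along $V_j$ satisfy $\lk(y,y')\geq\sigma ww'$. Apply this to two components of $\mu_j$. Apply it also to a component $x$ and a parallel orbit in its tube, whose linking number with $x$ is $\slk(x)$. Summing with the weights gives $q(\mu_j)\geq\sigma m_j^2$.
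\end{proof}

The next lemma treats the cases in which the iteration stops.

\begin{lemma}\label{lemma:terminal}
Let $\mu$ be balanced. Assume that it is not strictly balanced, or that it is reduced with a Seifert piece. Then $c_k^+(\mu)\leq(2k+1)\sqrt{q(\mu)}$.
\end{lemma}

\begin{proof}
If an unknotted component has $m_x=a_x$, then $q(\mu)\geq2m_x^2$, and Lemma \ref{lemma:unknot} gives $c_k^+(\mu)\leq(k+1)m_x$.

In the Seifert case, the orbits are those of a linear circle action on $\Sph$ with coprime weights $1\leq p\leq p'$. Let $\gamma$ be the axis which links the regular orbits $p$ times. Let $m\geq0$ be its weight, and let $a=\lk(\gamma,\mu-m\gamma)$, so that $m\leq a$ and $2ma\leq q(\mu)$.

For the other components, set $n_x=\lk(x,\gamma)$. Two distinct ones satisfy $\lk(x,x')\geq n_xn_{x'}$. A knotted one has $\slk(x)=pp'-p-p'\geq n_x^2/4$. An unknotted one has $n_x=1$, and hence $m_x^2n_x^2\leq m_xa_x$. Expanding $a^2=(\sum m_xn_x)^2$ gives $a^2\leq4q(\mu)$. It follows that $(a+m)^2\leq a^2+3am\leq9q(\mu)$. By Lemma \ref{lemma:unknot},
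\[
c_k^+(\mu)\leq(k-1)a+(a+m)\leq(2k+1)\sqrt{q(\mu)}.\qedhere
\]
\end{proof}

\subsection{Subtracting the Euler class}

Let $\mu$ be strictly balanced and reduced, with integer weights and a hyperbolic piece. Let $J$ be the union of its components and of the cores of the interior singular tubes. The latter have weight zero.

For $x\in J$, the stable prongs cut the boundary of the tube in a union of closed orbits, of total class $(p_x,p_x')$. Thus $p_x\geq1$ is the number of prongs in a meridian disk, and $p_x\geq3$ for the interior singular orbits. The slope of the tube is $p_x'/p_x$, and dynamical convexity gives
\begin{equation}\label{eq:slope}
p_x'/p_x>\slk(x)+1.
\end{equation}
For $s\in[0,1]$, define
\[
\mu_s=\mu+s\sum_{x\in J}(p_x-2)\,x.
\]
All weights of $\mu_s$ are non-negative, and those of $\mu_1$ are integers.

\begin{prop}\label{prop:erosion}
The function $q(\mu_s)$ is non-increasing. As long as $\mu_s$ is non-zero, $c_k^+(\mu_s)$ is continuous and piecewise affine, with slopes at least $-(2k+1)$. As long as $\mu_s$ is also strictly balanced, $c_l^-(\mu_s)$ is continuous and piecewise affine, with slopes at most $-(2l+1)$.
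\end{prop}

\begin{proof}
The rotation of the stable line field with respect to the global trivialization is a cohomology class on the exterior of $J$. On a regular closed orbit, it takes the value $\rot$. On a curve $f$ of class $(w,\ell)$ on the boundary of the tube at $x$, it takes the value
\[
\ell-w\slk(x)-\tfrac12(p_x\ell-p_x'w).
\]
Indeed, the radial direction turns $\ell-w\slk(x)$ times, and the line field loses half a turn relative to it at each prong. On the meridian this value is $1-p_x/2$, so the class is the linking number with $\sum(1-p_x/2)x$. Therefore
\begin{align}
\tfrac{\dd}{\dd s}\lk(y,\mu_s)&=-2\rot(y)&&\text{for a regular closed orbit }y,\label{eq:regular}\\
\tfrac{\dd}{\dd s}\lk(f,\mu_s)&=-2\big(\ell-w\slk(x)\big)+(p_x\ell-p_x'w)&&\text{for $f$ of class $(w,\ell)$ at }x.\label{eq:peripheral}
\end{align}

The derivative of $q(\mu_s)$ is $2\sum m_x(s)\frac{\dd}{\dd s}\lk(f_x,\mu_s)$, where $f_x$ has class $(1,\max(\slk(x),0))$. Each term is non-positive by \eqref{eq:peripheral} and \eqref{eq:slope}.

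We turn to the capacities. Let $\vartheta$ be $\slk+k+2$ or $\slk$, and twist the flow in the tubes of all $x\in J$, from the slope $p_x'/p_x$ to the slope $\vartheta_x$. By Theorem \ref{thm:HS}, there is an affine family $\beta_s$ of profile forms for $(\mu_s,\vartheta)$ which are positive on this flow. When a weight vanishes, $\beta_s$ is a profile form for the smaller link. So the capacities can be computed with one fixed flow, and they are continuous in $s$ by Lemma \ref{lemma:variation}(a). On a compact interval of parameters, only closed orbits of bounded period matter.

Where the two slopes differ, we remove the degenerate orbits on the boundary of the hyperbolic piece by letting the twist start slightly inside it. The local Hamiltonian becomes $G(u)\sin(2\pi n\phi)+h(u)$. Here $G=0$ for $u\leq0$, while $h$ vanishes for $u\geq u_0$ and satisfies $h'h''<0$ below $u_0$. At a critical point, $\sin(2\pi n\phi)=-\operatorname{sign}h'$ and $G'=|h'|$, so the Hessian is indefinite. For small $u_0$, the only closed orbits of bounded period which meet $\{0\leq u\leq u_0\}$ come from these saddles. They have even index.

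Closed orbits of slope $\vartheta_x$ have rotation number at least $k+2$ for the first framing, and zero for the second. They cannot carry the capacity in question. So, for each $s$, this capacity equals $\lk(y,\mu_s)$, where $y$ belongs to one of finitely many homology classes and is of one of the following two types.
\begin{itemize}
\item The closed orbit $y$ is regular, of index $2k+1$ for $c_k^+$ and $2l+1$ for $c_l^-$. By \eqref{eq:regular}, the slope of $\lk(y,\mu_s)$ is minus this index.
\item The closed orbit $y$ has class $(w,\ell)$ in a twist region. For $c_k^+$, its rotation number is at most $k+1$, so the slope of the flow must increase towards the core. Hence $p_x\ell-p_x'w\geq1$, and $\rot(y)=k+1$ by \eqref{eq:morsebott}. Then \eqref{eq:peripheral} is at least $-(2k+1)$. For $c_l^-$, the slope of the flow decreases towards the core by \eqref{eq:slope}. Hence $p_x\ell-p_x'w\leq-1$ and $\rot(y)=l$. Then \eqref{eq:peripheral} is at most $-(2l+1)$.
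\end{itemize}
A continuous function whose graph lies in a finite union of lines is piecewise affine, with slopes among those of the lines. This proves the result.
\end{proof}

\begin{prop}\label{prop:links}
Every strictly balanced weighted link satisfies $\Phi(\mu)\leq\sqrt{q(\mu)}$.
\end{prop}

\begin{proof}
By homogeneity we may assume that the weights are integers. We argue by induction on the integer part of $c_l^-(\mu)\geq0$.

Let $\bar\mu$ be given by Proposition \ref{prop:collapse}. If Lemma \ref{lemma:terminal} applies to $\bar\mu$, then
\[
\Phi(\mu)\leq\frac{c_k^+(\bar\mu)}{2k+1}\leq\sqrt{q(\bar\mu)}\leq\sqrt{q(\mu)}.
\]
Otherwise $\bar\mu$ is strictly balanced and has a hyperbolic piece. It satisfies $\Phi(\bar\mu)\geq\Phi(\mu)$, $q(\bar\mu)\leq q(\mu)$ and $c_l^-(\bar\mu)\leq c_l^-(\mu)$. So we may replace $\mu$ by $\bar\mu$ and consider the path $\mu_s$. By Proposition \ref{prop:erosion}, $\Phi(\mu_s)$ is non-decreasing while it is defined, and $q(\mu_s)$ is non-increasing. There are three cases.

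If $\mu_1=0$, then $\mu_s=(1-s)\mu$. So $\Phi(\mu_s)$ tends to zero, and $\Phi(\mu)\leq0$.

Suppose that $\mu_1\neq0$ and that there is a first time $s_0\in(0,1]$ at which $\mu_s$ is not strictly balanced. Then $s_0$ is rational and $\mu_{s_0}$ is balanced. By continuity of $c_k^+$ and Lemma \ref{lemma:terminal},
\[
\Phi(\mu)\leq\frac{c_k^+(\mu_{s_0})}{2k+1}\leq\sqrt{q(\mu_{s_0})}\leq\sqrt{q(\mu)}.
\]

In the remaining case, $\mu_1$ is a strictly balanced weighted link with integer weights, since its components are orbits of a dynamically convex flow. Moreover $c_l^-(\mu_1)\leq c_l^-(\mu)-(2l+1)$. By induction, $\Phi(\mu)\leq\Phi(\mu_1)\leq\sqrt{q(\mu_1)}\leq\sqrt{q(\mu)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:approx}, and since the roles of $k$ and $l$ can be exchanged, it is enough to prove that every weighted link $\mu$ of orbits of $\alpha$ satisfies
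\begin{equation}\label{eq:goal}
\frac{c_k(\mu,\theta)}{2k+1}-\frac{c_l(\mu,\theta)}{2l+1}\leq\sqrt{\lk(\mu,\mu)}.
\end{equation}

If $\mu$ is strictly balanced, the left-hand side is at most $\Phi(\mu)$ by \eqref{eq:sandwich}. Then \eqref{eq:goal} follows from Proposition \ref{prop:links} and the inequality $q(\mu)\leq\lk(\mu,\mu)$.

Otherwise, some unknotted component $x$ has $m_x\geq a_x$. Lemma \ref{lemma:unknot} gives the two bounds $c_k(\mu,\theta)\leq(k+1)m_x$ and $c_k(\mu,\theta)\leq k\lk(\mu,x)$. Since all linking numbers are positive, multiplying them yields
\[
c_k(\mu,\theta)^2\leq k(k+1)\,m_x\lk(\mu,x)\leq(2k+1)^2\lk(\mu,\mu),
\]
and \eqref{eq:goal} holds in this case too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
Theorem \ref{thm:main} with $l=1$ gives $\Delta(\alpha)c_1(\alpha)\leq3\sqrt{\vol(\alpha)}$, and $\sys(\alpha)\leq c_1(\alpha)$. If $|c_2/c_1-5/3|\geq\epsilon$, the term $k=2$ gives $\Delta(\alpha)\geq3\epsilon/5$.
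\end{proof}

\end{document}
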